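\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Oscillation in Ergodic Theory under H\"ormander's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much smoothness of the averaging sets is needed in the square function estimates of \cite{JRW} and \cite{K}. H\"ormander's integral condition, with no control of the boundaries, gives weak type $(1,1)$ and strong type $(p,p)$ for $1<p<\infty$, and no weaker bound on the modulus of continuity does. We also prove weighted estimates, and a variational form of Tempelman's ergodic theorem on abelian groups.
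\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a measure preserving action of $\Z^d$ on a $\sigma$-finite measure space. Tempelman's theorem \cite{T} states that the averages $|E_t|^{-1}\sum_{y\in E_t}T_y\phi$ of an integrable function converge almost everywhere if the finite sets $E_t$ are nested, asymptotically invariant, and satisfy $|E_t-E_t|\lesssim |E_t|$. By Calder\'on's transference principle \cite{C}, quantitative forms of this statement reduce to estimates for the convolutions
\[ A_Ef:=\chi_E*f,\qquad \chi_E:=|E|^{-1}1_E. \]

Since the work of Bourgain \cite{B} and of Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}, convergence has been quantified by variations and jumps. For a function $a$ on an ordered set and an interval $I=[u,v]$, put $\Delta_Ia=a(v)-a(u)$. The \emph{$r$-variation} is
\[ V^r(a):=\sup\Big(\sum_I|\Delta_Ia|^r\Big)^{1/r}, \]
where the supremum is over finite collections of non-overlapping intervals. The \emph{jump count} $N_\lambda(a)$ is the largest number of non-overlapping intervals with $|\Delta_Ia|>\lambda$.

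Jones, Rosenblatt and Wierdl \cite{JRW} studied these quantities for general sets. We follow the formulation in Krause \cite{K}. Fix a strictly increasing sequence of dyadic rectangles $R_k=\prod_{a=1}^d[0,2^{a(k)})$ with $R_0=\{0\}$. Put $H_k=\prod_{a=1}^d[-2^{a(k)},2^{a(k)}]$, and let $\E_k$ be the conditional expectation onto the dyadic tiling by translates of $R_k$. A \emph{family} $\A=\{\A_k\}_{k\ge0}$ consists of chains $\A_k$ of sets, ordered by inclusion, such that for a fixed $D$
\[ E\subset H_k,\qquad |E|\ge |H_k|/D\qquad (E\in\A_k). \]
Its \emph{long} and \emph{short square functions} are
\[ \s^Lf:=\Big(\sum_k\max_{E\in\A_k}|A_Ef-\E_kf|^2\Big)^{1/2},\qquad
\s^Sf:=\Big(\sum_kV^2(A_Ef:E\in\A_k)^2\Big)^{1/2}. \]

Smoothness of a family can be measured in two ways. Let $\partial_nE$ be the set of $x$ for which $x+H_n$ meets both $E$ and its complement. For $n\le k$ put
\[ \beta(k,n):=\max_{E\in\A_k}\frac{|\partial_nE|}{|H_k|},\qquad
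\omega(k,n):=\max_{E\in\A_k}\max_{h\in H_n}\frac{|E\triangle(E+h)|}{|H_k|}. \]
Thus $\beta$ measures the boundary, while $\omega$ is the rate of asymptotic invariance. Always $\omega\le\beta$, and $\omega$ can be much smaller. For instance, deleting the multiples of $k^2$ from $[0,2^k)$ gives $\omega(k,n)\lesssim2^{n-k}+k^{-2}$, but $\beta(k,n)\approx1$ as soon as $2^n\ge k^2$.

\begin{theorem}[\cite{JRW} for $p\le2$, \cite{K} for $p>2$]\label{old}
Suppose that $\beta(k,n)\le\iota(k-n)^2$ with $\sum_l\iota(l)<\infty$, and that the sets $H_k$ obey a condition of the same kind. Then $\s^L$ and $\s^S$ are of weak type $(1,1)$ and of strong type $(p,p)$, $1<p<\infty$.
\end{theorem}

The paper \cite{K} also proves $A_p$-weighted bounds when the $H_k$ are comparable to cubes. These results were later carried to vector-valued functions \cite{KZ}, to sparse bounds on spaces of homogeneous type \cite{Z}, and to groups of polynomial growth \cite{HL}. All three extensions concern balls whose boundary layers decay like a power of their width, which corresponds to exponential decay of $\iota$. There is also a theory for rough homogeneous kernels \cite{JSW,DHL,BS}, which relies on a dilation structure. Since Tempelman's theorem makes no mention of boundaries, one is led to ask:

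\begin{quote}
Does a rate of asymptotic invariance suffice for Theorem \ref{old}, and if so, exactly which rate?
\end{quote}

The answer is H\"ormander's condition for the kernels $\chi_E$. A condition of this type was used by Z\'o \cite{Zo} for maximal functions.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\tag{H}\label{H}
\sup_n\sum_{k\ge n}\omega(k,n)<\infty.
\end{equation}
Then $\s^L$ and $\s^S$ are of weak type $(1,1)$ and of strong type $(p,p)$, $1<p<\infty$.
\end{theorem}

Even in terms of boundaries, this weakens $\sum\iota(l)<\infty$ to $\sum\iota(l)^2<\infty$. List the members of $\A_0,\A_1,\dots$ in order as $E_1,E_2,\dots$.

\begin{cor}\label{jump}
Under \eqref{H}, the operators $V^r(A_{E_t}f)$, $r>2$, and $\lambda N_\lambda(A_{E_t}f)^{1/2}$ are of weak type $(1,1)$ and of strong type $(p,p)$, $1<p<\infty$, uniformly in $\lambda>0$. The same holds for the ergodic averages of any measure preserving action.
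\end{cor}

For weighted estimates the $H_k$ need not resemble cubes. Writing $\av{\cdot}_B$ for the average over $B$, put
\[ [w]_\rho:=\sup_{x,k}\av{w}_{x+6H_k}\av{w^{1-\rho'}}_{x+6H_k}^{\rho-1}. \]
In the cubic case this is bounded by a multiple of the classical $A_\rho$ constant.

\begin{theorem}\label{weight}
Suppose that either
\begin{itemize}
\item $1<s\le2$ and $\sup_n\sum_{k\ge n}\omega(k,n)^{2/s'}<\infty$; or
\item $s=1$ and $\sup_n\sum_{k\ge n}\beta(k,n)<\infty$.
\end{itemize}
Then for $s<p<\infty$ and $*=L,S$,
\[ \|\s^*f\|_{L^p(w)}\lesssim[w]_{p/s}^{\max\{1/2,\,1/(p-s)\}}\|f\|_{L^p(w)}. \]
\end{theorem}

The hypothesis for $s=2$ is just \eqref{H}. The next theorem shows that the hypotheses are optimal. Up to a constant factor, the modulus $\omega$ of any family on $\Z$ has the normalization imposed on $\gamma$ in part (a).

\begin{theorem}\label{sharp}
Let $d=1$ and $H_k=[-2^k,2^k]$. Each of the following families can be chosen with $E_1\subset E_2\subset\cdots$.
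\begin{itemize}
\item[(a)] Suppose that $\gamma(k,k)=1$, $\gamma(k,n)\le\gamma(k,n+1)\le2\gamma(k,n)$, and $\sup_n\sum_{k\ge n}\gamma(k,n)=\infty$. There is a family with $\omega\le\beta\lesssim\gamma$ for which $\s^S$ is not of weak type $(p,p)$ for any $1\le p<\infty$.
\item[(b)] Suppose that $\gamma(l)\in[2^{-l/2},1]$ is non-increasing and $\sum_l\gamma(l)=\infty$. There is a family with $\omega(k,n)\lesssim\gamma(k-n)$ for which the weak type $(1,1)$ inequality fails for $\s^L$, for $\s^S$, for jumps, and for every $V^r$, $r<\infty$.
\item[(c)] Let $1<s\le2$, $p>s$ and $0<a<s'/2$. There is a family with $\omega(k,n)\lesssim(1+k-n)^{-a}$ for which the $L^p(w)$ norms of $\s^L$ and $\s^S$ admit no bound in terms of $[w]_{p/s}$.
\end{itemize}
\end{theorem}

Finally, we can dispense with the rectangles and the lattice.

\begin{theorem}\label{temp}
Let $E_1\subsetneq E_2\subsetneq\cdots$ be finite non-empty subsets of a countable abelian group $G$, with $|E_t-E_t|\le D|E_t|$. Sort them into successive non-empty blocks $\A_1,\A_2,\dots$ according to the value of $\lfloor\log_2|E_t|\rfloor$, and let $\Lambda_k$ be the largest member of $\A_k$. Suppose that \eqref{H} holds for
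\[ \omega'(k,n):=\max\big\{|E\triangle(E+h)|/|E|:\ E\in\A_k,\ h\in\Lambda_n-\Lambda_n\big\}. \]
Then the conclusions of Corollary \ref{jump} hold on $G$ and for all measure preserving $G$-actions.
\end{theorem}

For example, it is enough that $|E_t\triangle(E_t+h)|\le\varphi(|E_m|/|E_t|)\,|E_t|$ for $m\le t$ and $h\in E_m-E_m$, where $\varphi$ is non-decreasing and $\int_0^1\varphi(u)\,du/u<\infty$.

Theorem \ref{sharp} says that \eqref{H} is the best condition on the modulus; it does not characterize the individual families with bounded square functions. Also, \eqref{H} forces growth in every direction, so our results do not address Problem 7.5 of \cite{JRW} on arbitrary nested rectangles.

The comparison with a martingale and the use of the Calder\'on--Zygmund decomposition come from \cite{JKRW,JRW}. Two steps must be changed. First, those arguments control the bad function by counting the cubes that meet $\partial E$, and under \eqref{H} every cube may do so. We instead compare the time at which a point enters the chain with a local median of entrance times. Second, almost orthogonality in $L^2$ sums $\omega^{1/2}$ rather than $\omega$. We instead use the bad function estimate to bound each frequency band in a uniformly smooth norm that dominates $V^2$. Translation invariance then allows us to add the bands in square sum.

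In \S2 we set up an abstract framework. In \S3 we treat the bad function, and in \S4 the range $p\le2$. In \S5 we prove the high-$L^p$ and weighted estimates. Theorem \ref{temp} is proved in \S6, and Theorem \ref{sharp} in \S7.

\subsection{Notation}
Groups carry counting measure. We write $\tau_hf(x)=f(x-h)$, $mH=H+\dots+H$ ($m$ terms), and $\phi(B)=\sum_{x\in B}\phi(x)$. Implicit constants may depend on $D$, on the dimension, on the bound in the smoothness hypothesis, and on the exponents.

\section{Preliminaries}
\begin{definition}
A \emph{grid} on a countable abelian group $G$ consists of finite symmetric sets $H_0\subset H_1\subset\cdots$ with $|H_k|\to\infty$, and partitions $\sigma_0,\sigma_1,\dots$ of $G$. The atoms of $\sigma_0$ are singletons, each $\sigma_k$ refines $\sigma_{k+1}$, and for $P\in\sigma_k$ and $n\le k$:
\begin{itemize}
\item[(G1)] $|2H_k|\le D|H_k|$;
\item[(G2)] $P-P\subset H_k$ and $|P|\ge|H_k|/D$;
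\item[(G3)] $|\{x\in P:x+H_n\not\subset P\}|\le D2^{-(k-n)/D}|P|$.
\end{itemize}
\end{definition}

We prove Theorems \ref{main} and \ref{weight} and Corollary \ref{jump} for any grid, with $\E_k$ the conditional expectation onto $\sigma_k$. On a grid we allow some $\A_k$ to be empty. The atom of $\sigma_n$ containing $x$ is denoted $P_n(x)$.

The rectangles of the introduction, where all chains are non-empty, form a grid whenever \eqref{H} holds. Indeed, $E\in\A_k$ is disjoint from its translate by $3\cdot2^{a(k)}$ in the $a$th direction, so $\omega(k,n)\gtrsim2^{a(n)-a(k)}$. By \eqref{H}, each side length therefore doubles within a bounded number of steps, which gives (G3).

The Pl\"unnecke--Ruzsa inequality \cite[\S6.5]{TV} says that if $|B+B|\le D|B|$ or $|B-B|\le D|B|$, then $|mB-m'B|\le D^{m+m'}|B|$. Hence $|mH_k|\lesssim_m|H_k|$, and Vitali's covering argument shows that
\[ \M f:=\sup_k\chi_{2H_k}*|f| \]
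is of weak type $(1,1)$. By (G1) and (G2), the sets $P+H_k$, $P\in\sigma_k$, have size $\lesssim|P|$ and bounded overlap. Put $\epsilon=1/(2D)$. For $h\in H_n$, $n\le k$ and $P\in\sigma_k$,
\begin{equation}\label{grid}
\|(I-\tau_h)\chi_P\|_1\lesssim2^{-2\epsilon(k-n)},\qquad\|\E_k(I-\tau_h)f\|_2\lesssim2^{-\epsilon(k-n)}\|f\|_2.
\end{equation}
The first bound is (G3). The second follows by Cauchy--Schwarz on each $P\triangle(P-h)$ and bounded overlap.

\subsection{Paths}
Let $\mu_{k,u}$, $0\le u\le1$, be the polygonal path in $L^1(G)$ that starts at $0$ and visits the kernels $\chi_E$, $E\in\A_k$, in increasing order and at constant speed. For fixed $y$, the function $u\mapsto\mu_{k,u}(y)$ rises once and then decreases. Consequently, for $h\in H_n$,
\begin{equation}\label{mu}
\begin{gathered}
V^1(\mu_{k,\cdot}(y))\le2D\chi_{H_k}(y),\qquad\|\mu_{k,u}-\mu_{k,v}\|_1\le2D|u-v|,\\
\|(I-\tau_h)\mu_{k,u}\|_1\le D\omega(k,n).
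\end{gathered}
\end{equation}
Let $F_kf(x)$ denote the path $u\mapsto\mu_{k,u}*f(x)$. By convexity, its variations equal those of its sequence of vertices. By (G2), $\|(I-\E_n)\phi\|_p\le D\max_{h\in H_n}\|(I-\tau_h)\phi\|_p$. Since $\E_n$ is self-adjoint, we obtain
\begin{equation}\label{basic}
V^1(F_kf)\lesssim\chi_{H_k}*|f|,\qquad \sup_u|F_k(f-\E_nf)|\lesssim\omega(k,n)\|f\|_\infty\quad(n\le k).
\end{equation}
Define the sublinear operators
\[ U_kf(x):=V^2\big(F_k[f-\E_kf(x)](x)\big),\qquad Uf:=\Big(\sum_k(U_kf)^2\Big)^{1/2}. \]
Here the constant $\E_kf(x)$ is subtracted from $f$, so the vertices of the path are $0$ and the numbers $A_Ef(x)-\E_kf(x)$. Thus $\s^Lf,\s^Sf\le Uf$, and it suffices to estimate $U$. Note that $U_kf(x)$ depends only on the values of $f$ on $x+H_k$.

The sequence $A_Ef-\E_kf$, as $E\in\A_k$ runs through the whole family, has $2$-variation $\lesssim\s^Lf+\s^Sf$. The bounds in Corollary \ref{jump} are known with the martingale $\E_kf$ in place of $A_{E_t}f$ \cite{Le,PX,JKRW}. So that corollary follows from Theorem \ref{main} and transference.

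\subsection{The Calder\'on--Zygmund decomposition}
Call $Q$ a \emph{cell of level} $\ell(Q)=n\ge1$ if it is a union of atoms of $\sigma_{n-1}$ inside one atom of $\sigma_n$. A \emph{bad function of height} $\alpha$ is a finite sum $b=\sum_Qb_Q$ over disjoint cells, where $b_Q$ is supported in $Q$, has sum zero, and satisfies $\|b_Q\|_1\lesssim\alpha|Q|$.

\begin{lemma}\label{CZ}
For $f\in L^1$ and $\alpha>0$ we have $f=g+b$, where $b$ is bad of height $\alpha$, $\|g\|_\infty\lesssim\alpha$, and $\|g\|_1+\|b\|_1\lesssim\|f\|_1$. Moreover, $\Omega:=\bigcup_Q(Q+2H_{\ell(Q)-1})$ has size $\lesssim\|f\|_1/\alpha$.
\end{lemma}
\begin{proof}
Split the children of each atom into two groups, as nearly equal in number as possible, and repeat. This produces a tree of cells. By (G2), each is at most $3D$ times smaller than its parent. Select the maximal $Q$ in the tree with $\av{|f|}_Q>\alpha$, and put $b_Q=(f-\av f_Q)1_Q$. The last claim holds because $|P+2H_{n-1}|\lesssim|P|$ for $P\in\sigma_{n-1}$.
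\end{proof}

If $x\notin\Omega$ and $\ell(Q)>k$, then $x+2H_k$ misses $Q$. If $\ell(Q)\le k$, then $\E_kb_Q=0$.

\section{The Bad Function}
\begin{proposition}\label{bad}
If $b$ is bad of height $\alpha$ and all its cells have level at most $k$, then
\[ \|V^2(F_kb)\|_2^2\lesssim\alpha\sum_Q\omega(k,\ell(Q))\|b_Q\|_1. \]
\end{proposition}

We shall use the following inequality, valid for any finite collection of intervals $J_i$ of integers:
\begin{equation}\label{int}
V^2\Big(\sum_ic_i1_{J_i}\Big)^2\le4\sum_{J_i\cap J_{i'}\ne\emptyset}|c_i||c_{i'}|.
\end{equation}
To see this, split the increment over $[u,v]$ into the contribution of the $J_i$ containing $u$ but not $v$, and that of the $J_i$ containing $v$ but not $u$. The intervals in either group share a point. As $[u,v]$ runs over non-overlapping intervals, each $J_i$ lies in at most one group of each kind. Squaring and summing gives \eqref{int}.

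\begin{proof}[Proof of Proposition \ref{bad}]
Normalize so that $\|b_Q\|_1\le|Q|$. Write $H=H_k$, $\omega_n=\omega(k,n)$, and $\ell(y)=\ell(Q)$ for $y\in Q$. The letters $y,y'$ denote points of the cells. In this proof, label the members of $\A_k$ as $E_1\subset\dots\subset E_N$, and put $E_0=\emptyset$, $E_{N+1}=G$. The factor $|H|/|E_t|$ is monotone and bounded for $1\le t\le N$. It therefore suffices to estimate the $2$-variation of $|H|^{-1}1_{E_t}*b(x)$, $0\le t\le N$.

Define the entrance time and its local median by
\[ e(z):=\min\{t:z\in E_t\},\qquad m(x,y):=\min\{t:|R\cap E_t|\ge|R|/2\}, \]
where $R=R(x,y):=P_{\ell(y)}(x)-P_{\ell(y)}(y)$. We have
\begin{equation}\label{R}
x-y\in R\subset x-y+2H_{\ell(y)},\qquad R-R\subset2H_{\ell(y)},\qquad|R|\gtrsim|2H_{\ell(y)}|.
\end{equation}
Since $m(x,\cdot)$ is constant on each cell and $b_Q$ has sum zero,
\[ 1_{E_t}*b(x)=\sum_yb(y)\big(1_{e(x-y)\le t}-1_{m(x,y)\le t}\big)=\sum_y\pm b(y)1_{J(x,y)}(t). \]
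Here $J(x,y)\subset\{1,\dots,N\}$ is either $[e(x-y),m(x,y))$, with sign $+$, or $[m(x,y),e(x-y))$, with sign $-$. Apply \eqref{int} to each sign separately, and order each pair by level. It remains to prove, for fixed $y$ with $n=\ell(y)$, that
\begin{equation}\label{goal}
\sum_x\sum_{y'}|b(y')|\lesssim\omega_n|H|^2,
\end{equation}
where the inner sum is over those $y'$ with $\ell(y')\le n$ for which $J(x,y')$ meets $J(x,y)$ and has the same sign.

For $1\le t\le N$ put
\[ \phi_t(z):=|H_n|^{-1}\sum_{h\in3H_n}|1_{E_t}(z)-1_{E_t}(z+h)|,\qquad\text{so that}\quad\|\phi_t\|_1\lesssim\omega_n|H|. \]
If $R-R\subset2H_n$, then
\begin{equation}\label{minor}
\min\{|R\cap E_t|,|R\setminus E_t|\}\le\phi_t(R).
\end{equation}
Indeed, the left side is at most $\sum_{z\in R}|1_{E_t}(z)-1_{E_t}(z')|$ for every $z'$, and we may average over $z'\in z_0+H_n$ for some $z_0\in R$. We draw three consequences.

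Let $\ell(y')=n'\le n$. On an atom $P'\in\sigma_{n'}$, both $R=R(x,y')$ and $m(x,y')$ are independent of $x$. If $t\in J(x,y')$, then by the definition of the median, $x-y'$ lies in the smaller of $R\cap E_t$ and $R\setminus E_t$ (the latter in case of a tie). By \eqref{minor}, this happens for at most $\phi_t(P'-y'+H_{n'})$ points $x\in P'$. Summing over all $P'$ with $y'=y$, and using bounded overlap, gives
\begin{equation}\label{A1}
|\{x:t\in J(x,y)\}|\lesssim\omega_n|H|.
\end{equation}
Summing instead over the $P'$ inside a fixed $P\in\sigma_n$ gives
\begin{equation}\label{A2}
\sum_{x\in P}\sum_{\ell(y')\le n}|b(y')|1_{t\in J(x,y')}\lesssim\sum_z\phi_t(z)\sum_{\substack{\ell(y')\le n\\ y'\in P-z+H_n}}|b(y')|\lesssim\omega_n|H||P|.
\end{equation}
In the last step, the cells involved are disjoint and lie in $P-z+2H_n$.

Thirdly, let $1\le t\le t'\le N$ and $\psi=1_{E_{t'}\setminus E_t}+\phi_t$. Suppose that $\ell(y')\le n$ and $t<m(x,y')\le t'$. Then $R=R(x,y')$ satisfies $|R|/2\le|R\cap E_{t'}|\le\psi(R)$ by \eqref{minor}, so $\M\psi(x-y')\gtrsim1$ by \eqref{R}. For fixed $x$, the set of such $y'$ is a union of cells. The weak type of $\M$ now gives
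\begin{equation}\label{A3}
\sum_{\ell(y')\le n}|b(y')|1_{t<m(x,y')\le t'}\lesssim|E_{t'}\setminus E_t|+\omega_n|H|.
\end{equation}

We now prove \eqref{goal}. The interval $J=J(x,y)$ is empty unless $R(x,y)$ meets $H$. This confines $x$ to a union of atoms of $\sigma_n$ contained in $y+3H$. If $J(x,y')$ meets $J$ and has the same sign, then comparing the two medians shows that one of the following holds:
\begin{itemize}
\item $J(x,y')$ contains $m(x,y)-1$ or $m(x,y)$;
\item $\min J<m(x,y')\le\max J$.
\end{itemize}
Since $m(\cdot,y)$ is constant on each atom of $\sigma_n$, the first case contributes $\lesssim\omega_n|H|^2$ by \eqref{A2}. By \eqref{A3} and then \eqref{A1}, the second contributes at most a constant times
\[ \sum_{x\in y+3H}\big(\omega_n|H|+|\{z\in E_N:e(z)\in J(x,y)\}|\big)\lesssim\omega_n|H|^2.\qedhere \]
\end{proof}

\section{Low-$L^p$ Estimates}
We assume \eqref{H} throughout this section. Our goal is the following.

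\begin{proposition}\label{L2}
$\|Uf\|_2\lesssim\|f\|_2$.
\end{proposition}

Granting this, decompose $f$ by Lemma \ref{CZ}. Then $\|Ug\|_2^2\lesssim\alpha\|f\|_1$, and Proposition \ref{bad} gives
\[ \sum_{x\notin\Omega}Ub(x)^2\lesssim\alpha\sum_Q\|b_Q\|_1\sum_{k\ge\ell(Q)}\omega(k,\ell(Q))\lesssim\alpha\|f\|_1. \]
So $U$ is of weak type $(1,1)$, and by interpolation it is bounded on $L^p$ for $1<p\le2$.

\subsection{Functions with cancellation at one scale}
Fix $n$. For $k\ge n$, let $w_k$ be the least number in $2^{\Z}$ that is at least $\omega(k,n)+2^{n-k}$. Then $\sum_{k\ge n}w_k\lesssim1$.

For an integer $M\ge1$, let $K_M(a)$ be $M^{-1}$ times the supremum of $\sum_I|\Delta_Ia|$ over collections of at most $M$ non-overlapping intervals. This is a normalization of Chanturia's modulus of variation \cite{Cha}. It is a seminorm, and
\begin{equation}\label{KM}
K_M(a)\le\min\{2\sup|a|,\ M^{-1/2}V^2(a),\ M^{-1}V^1(a)\}.
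\end{equation}
The next lemma shows that a collection of far fewer than $1/w_k$ increments carries little of the $2$-variation.

\begin{lemma}\label{few}
Let $f\in L^2$ with $\E_nf=0$. Let $\theta\in2^{\Z}$, $\theta\le1$, and $M_k=\theta/w_k$. Summing over those $k\ge n$ with $M_k\ge1$, we have
\[ \sum_kM_k\|K_{M_k}(F_kf)\|_2^2\lesssim\theta^{1/4}\|f\|_2^2. \]
\end{lemma}
\begin{proof}
For $\lambda>0$ put $f^\lambda=f1_{|f|>c\lambda}$, where $c$ is a small constant. We claim that
\begin{equation}\label{dist}
\sum_kw_k\big|\{K_{M_k}(F_kf)>\lambda w_k\}\big|\lesssim\theta^{-3/4}\lambda^{-1}\|f^\lambda\|_1.
\end{equation}
The lemma follows by integrating against $\theta\lambda\,d\lambda$.

Decompose $f^\lambda=g+\sum_Qb_Q$ at height $\alpha=c\theta^{1/2}\lambda$. Then
\[ f=(I-\E_n)(f-f^\lambda+g)+\sum_Qb_Q',\qquad b_Q':=(I-\E_n)b_Q. \]
If $\ell(Q)\le n$ then $b_Q'=b_Q$, and otherwise $Q$ is a union of atoms of $\sigma_n$. So $\sum_Qb'_Q$ is again bad of height $\alpha$, with the same cells. By \eqref{basic} and \eqref{KM}, the first term contributes at most $\lambda w_k/3$ to $K_{M_k}$ if $c$ is small. The set $\Omega$ contributes $\lesssim\theta^{-1/2}\lambda^{-1}\|f^\lambda\|_1$ to \eqref{dist}. Outside $\Omega$, only cells with $\ell(Q)\le k$ matter.

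Call such a cell \emph{near} for $k$ if $\omega(k,\ell(Q))>\theta^{-1/4}w_k$, and \emph{far} otherwise. By \eqref{H}, each $Q$ satisfies
\[ \sum_{k:\,Q\text{ near}}w_k\le\theta^{1/4}\sum_{k\ge\ell(Q)}\omega(k,\ell(Q))\lesssim\theta^{1/4}. \]
For the sum over near cells, $K_{M_k}>\lambda w_k/3$ forces $V^1>\theta\lambda/3$. By \eqref{basic} and Chebyshev's inequality, their contribution to \eqref{dist} is
\[ \lesssim(\theta\lambda)^{-1}\sum_kw_k\sum_{Q\text{ near}}\|b'_Q\|_1\lesssim\theta^{-3/4}\lambda^{-1}\|f^\lambda\|_1. \]
For the sum over far cells, $K_{M_k}>\lambda w_k/3$ forces $(V^2)^2>\theta\lambda^2w_k/9$. By Proposition \ref{bad}, this occurs on a set of size
\[ \lesssim\frac{\alpha\,\theta^{-1/4}w_k\|f^\lambda\|_1}{\theta\lambda^2w_k}\lesssim\theta^{-3/4}\lambda^{-1}\|f^\lambda\|_1. \]
Since $\sum_kw_k\lesssim1$, this proves \eqref{dist}.
\end{proof}

Fix $q=9/4$ and $\delta=1-2/q=1/9$. Let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j}$ in $[0,1]$. For a continuous path $a$, and a path-valued function $F$ on $G$, define
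\[ \|a\|_X^2:=\sum_{j\ge0}2^{\delta j}\Big(\sum_{I\in\mathcal D_j}|\Delta_Ia|^q\Big)^{2/q},\qquad\|F\|_{2,X}^2:=\sum_x\|F(x)\|_X^2. \]
We need the following Besov embedding (compare \cite{FV}):
\begin{equation}\label{besov}
V^2(a)\lesssim\|a\|_X.
\end{equation}
In a non-overlapping collection, at most $2^{m+1}$ intervals $J$ have $2^{-m-1}<|J|\le2^{-m}$. Up to endpoints, each is a union of dyadic intervals, at most two from each $\mathcal D_j$ with $j\ge m$. By the inequalities of Minkowski and H\"older, these $J$ satisfy
\[ \Big(\sum_J|\Delta_Ja|^2\Big)^{1/2}\lesssim\sum_{j\ge m}2^{-\delta(j-m)/2}\cdot2^{\delta j/2}\Big(\sum_{I\in\mathcal D_j}|\Delta_Ia|^q\Big)^{1/q}. \]
Taking the $\ell^2$ norm in $m$ proves \eqref{besov}.

\begin{lemma}\label{one}
For all $k$ and $f$ we have $\|F_kf\|_{2,X}\lesssim\|f\|_2$. If $\E_nf=0$, then $\sum_{k\ge n}\|F_kf\|_{2,X}^2\lesssim\|f\|_2^2$.
\end{lemma}
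\begin{proof}
The Lipschitz bound in \eqref{mu} and Young's inequality give
\begin{equation}\label{lip}
\sum_{I\in\mathcal D_j}\|\Delta_IF_kf\|_2^2\lesssim2^{-j}\|f\|_2^2,
\end{equation}
and the first claim follows. For $0\le m\le j$, let $a_{k,j,m}(x)$ be the $2^m$-th largest of the numbers $|\Delta_IF_kf(x)|$, $I\in\mathcal D_j$. The sum of the $q$th powers of these numbers is at most $\sum_m2^ma_{k,j,m}^q$. Since $2/q<1$,
\[ \|F_kf\|_{2,X}^2\le\sum_{0\le m\le j}2^{\delta(j-m)}\,2^m\|a_{k,j,m}\|_2^2. \]
Group the triples $(k,j,m)$ according to $i=j-m$ and $\theta=2^mw_k$. Each $k$ occurs at most once in a group. By \eqref{lip}, the sum of $2^m\|a_{k,j,m}\|_2^2$ over a group is
\[ \lesssim\sum_k2^{-i}\theta^{-1}w_k\|f\|_2^2\lesssim2^{-i}\theta^{-1}\|f\|_2^2. \]
If $\theta\le1$, it is also $\lesssim\theta^{1/4}\|f\|_2^2$ by Lemma \ref{few}, because $a_{k,j,m}\le K_{2^m}(F_kf)$. Finally,
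\[ \sum_{i\ge0}2^{\delta i}\sum_{\theta\in2^\Z}\min\{2^{-i}\theta^{-1},\theta^{1/4}\}\lesssim\sum_{i\ge0}2^{i/9-i/5}<\infty.\qedhere \]
\end{proof}

\subsection{Adding the frequency bands}
For $q\ge2$, the second derivative of $\|\cdot\|_q^2$ along a direction $v$ is $O_q(\|v\|_q^2)$; this is the $2$-smoothness of $\ell^q$ (see \cite{Pin}). By Taylor's formula, a random vector $W$ with finitely many values satisfies
\begin{equation}\label{smooth}
\mathbb E\|W\|^2\le\|\mathbb EW\|^2+C_q\,\mathbb E\|W-\mathbb EW\|^2.
\end{equation}
By summation, \eqref{smooth} also holds in any $\ell^2$ sum of $\ell^q$ spaces. We will iterate it, as in Pisier's martingale inequality \cite{Pis}.

\begin{proof}[Proof of Proposition \ref{L2}]
Let $\nu_n=\chi_{P_n(0)}$. Let $\Gamma_n$ be the set of characters $\xi$ for which $n$ is the least index with $|\widehat{\nu_n}(\xi)|\le1/2$. Since $\widehat{\nu_0}=1$ and $\|\nu_n\|_2\to0$, the sets $\Gamma_1,\Gamma_2,\dots$ partition the dual group up to a null set. Write $f=\sum_nf_n$, where $f_n$ has spectrum in $\Gamma_n$. By density we may assume that the sum is finite.

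We can write $f_n=\nu_{n-1}*f'=f''-\nu_n*f''$ with $\|f'\|_2,\|f''\|_2\le2\|f_n\|_2$. So \eqref{grid} gives
\begin{equation}\label{bands}
\begin{aligned}
\|(I-\tau_h)f_n\|_2&\lesssim2^{-\epsilon(n-m)}\|f_n\|_2&&(m<n,\ h\in H_m),\\
\|\nu_m*f_n\|_2+\|\E_mf_n\|_2&\lesssim2^{-\epsilon(m-n)}\|f_n\|_2&&(m\ge n).
\end{aligned}
\end{equation}
Put $f_{\le k}=\sum_{n\le k}f_n$ and $f_{>k}=f-f_{\le k}$. By \eqref{basic} and \eqref{besov},
\[ U_kf(x)\lesssim\|F_kf_{\le k}(x)\|_X+|H_k|^{-1}\sum_{y\in H_k}|f_{>k}(x-y)-\E_kf(x)|. \]
The $L^2$ norm of the last term is
\[ \lesssim\max_{h\in H_k}\|(I-\tau_h)f_{>k}\|_2+\|\E_kf_{\le k}\|_2\lesssim\sum_n2^{-\epsilon|k-n|}\|f_n\|_2, \]
and the $\ell^2$ norm of this in $k$ is $\lesssim\|f\|_2$. It remains to bound
\[ \T f:=(F_kf_{\le k})_k,\qquad\|\T f\|^2:=\sum_k\|F_kf_{\le k}\|_{2,X}^2. \]
The operator $\T$ is linear and commutes with translations. Its target norm is translation invariant and satisfies \eqref{smooth}.

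Consider first a single band. For $k\ge n$, expand
\[ f_n=(I-\E_n)f_n+\sum_{n<i\le k}(\E_{i-1}-\E_i)f_n+\E_kf_n. \]
Apply the second part of Lemma \ref{one} at the scales $n$ and $i$, and its first part to the last term. With \eqref{bands}, this gives
\begin{equation}\label{band}
\|\T f_n\|\lesssim\|f_n\|_2+\sum_{i\ge n}\|\E_if_n\|_2\lesssim\|f_n\|_2.
\end{equation}

Now let $\Pi_mf=\nu_0*\dots*\nu_m*f$, so that $\Pi_0f=f$. Apply \eqref{smooth} to $W=\tau_h\T\Pi_{m-1}f$, where $h$ is random with law $\nu_m$. This yields
\[ \|\T\Pi_{m-1}f\|^2\le\|\T\Pi_mf\|^2+C_q\max_{h\in H_m}\|\T(\tau_h\Pi_{m-1}-\Pi_m)f\|^2. \]
The operator $\tau_h\Pi_{m-1}-\Pi_m$ preserves each band. By \eqref{bands}, its norm on the $n$th band is $\lesssim2^{-\epsilon|m-n|}$. Also $\|\T\Pi_mf\|\to0$ by \eqref{bands} and \eqref{band}. Summing over $m\ge1$ and using \eqref{band}, we conclude that
\[ \|\T f\|^2\lesssim\sum_m\Big(\sum_n2^{-\epsilon|m-n|}\|f_n\|_2\Big)^2\lesssim\|f\|_2^2.\qedhere \]
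\end{proof}

\section{High-$L^p$ and Weighted Estimates}
In this section we prove Theorem \ref{weight}. The case $s=2$, $w=1$ completes the proof of Theorem \ref{main}.

We regard atoms as labelled by their level, and put $P^*=P+H_k$ for $P\in\sigma_k$. A collection of atoms is \emph{sparse} if there are disjoint sets $Z_P\subset P$ with $|Z_P|\ge|P|/2$.

\begin{proposition}\label{sparse}
Under the hypothesis of Theorem \ref{weight}, for each $f$ and $k_0$ there is a sparse collection $\mathcal P$ of atoms of level at most $k_0$ such that
\[ \sum_{k\le k_0}(U_kf)^2\lesssim\sum_{P\in\mathcal P}\av{|f|^s}_{P^*}^{2/s}1_P. \]
\end{proposition}

We use the stopping time method of Lacey and Lerner \cite{La,Ler}, which was applied to short variations in \cite{Z}. It requires an estimate for the following relative of the shifted square functions of \cite{K}:
\[ U^*f(x):=\sup_n\max_{x'\in P_n(x)}\Big(\sum_{k\ge n}U_kf(x')^2\Big)^{1/2}. \]

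\begin{lemma}\label{grand}
Under the hypothesis of Theorem \ref{weight}, $U^*$ is of weak type $(s,s)$.
\end{lemma}
\begin{proof}
Each hypothesis implies \eqref{H}, so the results of \S4 apply.

Suppose first that $s>1$. If $x'\in P_n(x)$ and $k\ge n$, then $\E_kf(x')=\E_kf(x)$. Hence
\[ |U_kf(x')-U_kf(x)|\le V^s\big(F_kf(x')-F_kf(x)\big). \]
Non-overlapping increments of this path have the form $\kappa_I*f(x)$, where $\|\kappa_I\|_1\lesssim\omega(k,n)$ and $\sum_I|\kappa_I|\lesssim\chi_{2H_k}$ by \eqref{mu}. By H\"older's inequality, the $s$-variation is $\lesssim\omega(k,n)^{1/s'}\M(|f|^s)(x)^{1/s}$. Therefore
\begin{equation}\label{star}
U^*f\le Uf+C\,\M(|f|^s)^{1/s},
\end{equation}
which proves the claim.

Now let $s=1$, and decompose $f=g+b$ by Lemma \ref{CZ}. Inequality \eqref{star} with exponent $2$ gives $U^*g\le Ug+O(\alpha)$, so Proposition \ref{L2} handles $g$.

Let $\ell(Q)\le n\le k$ and $E\in\A_k$. Then $A_Eb_Q(x)$ vanishes unless $x-Q$ meets both $E$ and its complement, in which case $x-Q\subset\partial_nE$. As the cells are disjoint, $\sum_{\ell(Q)\le n}|F_kb_Q(x)|\lesssim\alpha\beta(k,n)$ along the whole path. Expand the square of each increment, order each pair of cells by level, and use \eqref{basic}. This gives
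\[ V^2\Big(F_k\sum_{\ell(Q)\le k}b_Q\Big)^2\lesssim\alpha\sum_{\ell(Q)\le k}\beta(k,\ell(Q))\,\chi_{H_k}*|b_Q|. \]
In the definition of $U^*$ we always have $x'\in x+H_k$. So for $x\notin\Omega$,
\[ U^*b(x)^2\lesssim\alpha\sum_Q\sum_{k\ge\ell(Q)}\beta(k,\ell(Q))\,\chi_{2H_k}*|b_Q|(x). \]
The right side has $L^1$ norm $\lesssim\alpha\|f\|_1$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
Let $P\in\sigma_{k_0}$ and $\alpha=C\av{|f|^s}_{P^*}^{1/s}$. Select the maximal atoms $P'\subset P$, $P'\in\sigma_n$, $n\le k_0$, for which
\[ \max_{x'\in P'}\sum_{n\le k\le k_0}U_kf(x')^2>\alpha^2. \]
They lie in $\{U^*(f1_{P^*})>\alpha\}$. By Lemma \ref{grand}, they cover at most half of $P$ if $C$ is large. On a selected atom of level $n$, maximality gives $\sum_{n<k\le k_0}(U_kf)^2\le\alpha^2$. On the rest of $P$, the full sum over $k\le k_0$ is at most $\alpha^2$. Put $P$ into $\mathcal P$ and repeat the construction in each selected atom.
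\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
This step is standard (compare \cite{CMP}); we check it for our basis. Put $\rho=p/s$, $r=\min\{2/s,\rho\}$ and $v=w^{1-\rho'}$. Write $|f|^s=hv$, so that $\|h\|_{L^\rho(v)}=\|f\|^s_{L^p(w)}$. By Proposition \ref{sparse}, the inclusion $\ell^r\subset\ell^{2/s}$, and duality, it is enough to show that for $g\ge0$
\begin{equation}\label{dual}
\sum_{P\in\mathcal P}\av{hv}_{P^*}^r\,(gw)(P)\lesssim[w]_\rho^{\max\{1,r/(\rho-1)\}}\|h\|_{L^\rho(v)}^r\|g\|_{L^{(\rho/r)'}(w)}.
\end{equation}
For $P\in\sigma_k$ choose $x_P\in P$, and put $B_P=x_P+2H_k\supset P^*$ and $B'_P=x_P+6H_k$. By Vitali's argument and interpolation,
\[ \M_vh:=\sup_{P\in\mathcal P}1_P\,(hv)(B_P)/v(B_P') \]
is bounded on $L^t(v)$ for $1<t\le\infty$, uniformly in the weight $v$. The $P$th term of \eqref{dual} is
\[ \lesssim\av v_{B'_P}^r\av w_{B'_P}|P|\ \inf_P(\M_vh)^r\inf_P\M_wg. \]
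Let $a=v(Z_P)/|P|$ and $b=w(Z_P)/|P|$. The three numbers $(\av v_{B'_P}/a)^{\rho-1}$, $\av w_{B'_P}/b$ and $a^{\rho-1}b$ are $\gtrsim1$, the last by H\"older's inequality. Their product is at most $[w]_\rho$. Raising them to the powers $r/(\rho-1)$, $1$ and $r/\rho$ and multiplying, we find
\[ \av v_{B'_P}^r\av w_{B'_P}|P|\lesssim[w]_\rho^{\max\{1,r/(\rho-1)\}}\,v(Z_P)^{r/\rho}w(Z_P)^{1-r/\rho}. \]
The sets $Z_P$ are disjoint, so H\"older's inequality in $P$ gives \eqref{dual}.
\end{proof}

\section{Tempelman Sequences}
\begin{proof}[Proof of Theorem \ref{temp}]
After a translation, $0\in E_1$. Put $B_k=\Lambda_k-\Lambda_k\supset\Lambda_k$. By the Pl\"unnecke--Ruzsa inequality, $|mB_k|\lesssim_m|\Lambda_k|$.

By \eqref{H}, there is an integer $L\lesssim1$ such that for each $n$ some $k\in[n,n+L]$ has $\omega'(k,n)<1/14$. For $h\in28B_n$ we then have $|\Lambda_k\triangle(\Lambda_k+h)|<2|\Lambda_k|$, so $h\in B_k$. Thus
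\begin{equation}\label{sep}
28B_n\subset B_{n+L}.
\end{equation}

\emph{A grid for each residue class.} We follow Christ's construction \cite{Chr}. Fix $1\le i\le L$. For $j\ge1$ put $k_j=i+(j-1)L$, $C_j=B_{k_j}$ and $H_j=14C_j$, and let $H_0=\{0\}$. Then (G1) holds, and $2H_{j-1}\subset C_j$.

Suppose that $\sigma_{j-1}$ has been built and satisfies (G2). Let $X_j$ be a maximal set for which the translates $x+3C_j$, $x\in X_j$, are disjoint. Then $G=X_j+6C_j$. Choose a point $z$ in each atom of $\sigma_{j-1}$, and attach the atom to some $x\in X_j$ with $z\in x+6C_j$. Use the $x$ with $z\in x+3C_j$ whenever there is one. The union $P_x$ of the atoms attached to $x$ satisfies
\[ x+2C_j\subset P_x\subset x+7C_j. \]
These sets form $\sigma_j$, and (G2) holds.

For (G3), fix $P\in\sigma_j$. Let $Y_n$ be the union of the atoms $P'\in\sigma_n$ with $P'\subset P$ and $P'+H_n\not\subset P$. Then $Y_{n-1}\subset Y_n$. Since $2H_{n-1}\subset C_n$, the set $Y_{n-1}$ misses the core $x+C_n$ of every atom $P_x\in\sigma_n$ inside $P$. Hence $|Y_{n-1}|\le(1-c)|Y_n|$, which gives (G3).

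The chains $\A_{k_j}$, $j\ge1$, form a family on this grid, with $\omega(j,n)\le14\omega'(k_j,k_n)$ for $n\ge1$ and $\omega(j,0)=0$. So Theorem \ref{main} and Corollary \ref{jump} apply to it. Summing over $i$, the short square function $\s^S$ of the whole sequence is of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$.

\emph{Linking the residue classes.} For $k\ge2$ let $\kappa_k=\chi_{\Lambda_k}-\chi_{\Lambda_{k-1}}$, and put $Wf=(\sum_k|\kappa_k*f|^2)^{1/2}$. Take $i=1$. The sequence $A_Ef-A_{\Lambda_{k_j}}f$, where $E\in\A_k$ and $k_j\le k<k_{j+1}$, has $2$-variation $\lesssim\s^Sf+Wf$. Corollary \ref{jump} controls the sequence $A_{\Lambda_{k_j}}f$. It therefore remains to bound $W$.

For a character $\xi$ put $\delta_k=\max_{h\in B_k}|1-\xi(h)|$. Let $n\le\infty$ be the first index with $\delta_n\ge1$. For $k\ge n$ we have $|\widehat{\chi_{\Lambda_k}}(\xi)|\le\omega'(k,n)$. For $k<n$ we have $|1-\widehat{\chi_{\Lambda_k}}(\xi)|\le\delta_k<1$. In the latter case $\delta_{k+L}\ge\sqrt3\,\delta_k$, by \eqref{sep} and the identity $1-\xi(2h)=(1-\xi(h))(1+\xi(h))$. It follows that $\sum_k|\widehat{\kappa_k}(\xi)|\lesssim1$. So $W$ and all finite sums $\sum_k\pm\kappa_k*f$ are uniformly bounded on $L^2$.

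Now restrict $k$ to one residue class, and use its grid. The kernel $\kappa_{k_j}$ is supported in $H_j$, and $\sum_{j\ge n}\max_{h\in H_n}\|(I-\tau_h)\kappa_{k_j}\|_1\lesssim1$ by \eqref{H}. In Lemma \ref{CZ} we thus have $\sum_j\|\kappa_{k_j}*b\|_{L^1(G\setminus\Omega)}\lesssim\|f\|_1$. This proves the weak type $(1,1)$ of $W$, of the signed sums, and of their adjoints. Interpolation, duality and Khintchine's inequality then bound $W$ on $L^p$, $1<p<\infty$. Transference gives the statement for actions.
\end{proof}

\section{Optimality of the Hypotheses}
The test functions below are periodic, and each lower bound uses only finitely many scales. Restricting them to long intervals therefore gives counterexamples on $\Z$. Multiplying the members of $\A_k$ by $[0,2^k)^{d-1}$ gives counterexamples on $\Z^d$. At any scale not mentioned we take $\A_k=\{[0,2^k)\}$.

\begin{proof}[Proof of Theorem \ref{sharp}]
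(a) We have $2^{n-k}\le\gamma(k,n)\le1$. Choose integers $n_i$ and disjoint finite sets $I_i\subset[n_i+2,\infty)$ with $\sum_{k\in I_i}\gamma(k,n_i)\to\infty$. For $k\in I_i$ and $n=n_i$, take a power of two $m_k\in[2^{n+1},2^{k-1}]$ with $m_k\approx2^k\gamma(k,n)$. Let $\A_k$ consist of the sets
\[ [0,a)\cup\{y\in[a,a+m_k):\lfloor y/2^n\rfloor\text{ is even}\}\qquad\text{and}\qquad[0,a+m_k), \]
where $a$ runs over the multiples of $m_k$ in $[2^{k-1},2^k)$. Each is a union of at most $2^{-n}m_k$ intervals, with endpoints in $\{0\}\cup[a,a+m_k]$. Hence
\[ |\partial_{n'}E|\lesssim\min\{2^{n'-n}m_k,\ 2^{n'}+m_k\}\lesssim2^k\gamma(k,n'). \]
Let $f(x)=e^{\pi\sqrt{-1}\,x/2^{n_i}}$. Its averages have modulus $\approx2^{-k}m_k$ over sets of the first kind, and vanish over sets of the second kind. There are $2^{k-1}/m_k$ such pairs in $\A_k$. So $(\s^Sf)^2\gtrsim\sum_{k\in I_i}\gamma(k,n_i)$ everywhere, although $|f|=1$.

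(b) Write each $k\ge2$ as $k=N+l$, where $N$ is a power of two and $1\le l\le N$. Put $q=2^N$. Choose an arc $C_k\subset\Z/q\Z$ of $\lceil\gamma(2l)q/2\rceil$ residues. Since $\gamma(2l)q\ge1$, we have $|C_k|\approx\gamma(2l)q$, and also $|C_k|\le q/2$. Let $\A_k$ consist of $[0,2^k)$ and
\[ E_k':=[0,2^{k-1})\cup\{y\in[2^{k-1},2^k):y\bmod q\in C_k\}. \]
Then $\omega(k,n)\lesssim2^{n-k}+\min\{2^{n-N},\gamma(2l)\}$. If $k-n\le2l$, then $\gamma(2l)\le\gamma(k-n)$. Otherwise $2^{n-N}\le2^{-(k-n)/2}\le\gamma(k-n)$. So $\omega(k,n)\lesssim\gamma(k-n)$.

For each $N$, place the arcs $C_{N+1},\dots,C_{2N}$ end to end. Every residue is then covered at least $\frac12\sum_{l\le N}\gamma(2l)-1$ times, and this tends to infinity with $N$. The function $f=q1_{q\Z}$ has mean $1$, and $\E_kf=A_{[0,2^k)}f=1$ for $N<k\le2N$. On the other hand, $A_{E'_k}f(x)\ge4/3$ whenever $x\bmod q\in C_k$. Thus the number of jumps of size at least $1/3$ tends to infinity uniformly in $x$. So do $\s^Lf$, $\s^Sf$ and every $r$-variation with $r<\infty$.

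(c) Use the sets of part (b) with $\gamma(l)=\max\{(1+l)^{-a},2^{-l/2}\}$, but let every arc start at $q/2$. For large $N$, put $j=\lfloor|C_{2N}|/2\rfloor$ and $\eta=j/q\approx N^{-a}$. Let $f$ be the indicator of $(-j,0]+q\Z$. For $x\in q/2+[0,j)+q\Z$ and $N<k\le2N$,
\[ A_{E'_k}f(x)\ge4\eta/3,\qquad\E_kf=A_{[0,2^k)}f=\eta. \]
Hence $\s^*f(x)\ge\eta N^{1/2}/3$ at these points, for $*=L,S$. Let $\rho=p/s$ and $0<\varepsilon<1$, and write $\|\cdot\|$ for the distance to $\Z$. Consider the weight
\[ w(x)=(\eta+\|x/q\|)^{\rho-1-\varepsilon}\,(\eta+\|x/q-1/2\|)^{\varepsilon-1}. \]
Both exponents lie in $(-1,\rho-1)$, so the usual computation for power weights gives $[w]_\rho\lesssim_\varepsilon1$. Over one period,
\[ \|\s^*f\|_{L^p(w)}\big/\|f\|_{L^p(w)}\gtrsim N^{1/2}\eta^{1/s'+2\varepsilon/p}. \]
Since $a<s'/2$, this is unbounded in $N$ when $\varepsilon$ is small.
\end{proof}

\begin{thebibliography}{99}
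\bibitem{BS} A. Bhojak and S. Shrivastava, \emph{Endpoint variation and jump inequalities for rough singular integrals}, arXiv:2602.21888.
\bibitem{B} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989).
\bibitem{C} A.-P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. USA 59 (1968).
\bibitem{Cha} Z. A. Chanturia, \emph{The modulus of variation of a function and its application in the theory of Fourier series}, Dokl. Akad. Nauk SSSR 214 (1974).
\bibitem{Chr} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990).
\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Sharp weighted estimates for classical operators}, Adv. Math. 229 (2012).
\bibitem{DHL} Y. Ding, G. Hong and H. Liu, \emph{Jump and variational inequalities for rough operators}, arXiv:1508.03872.
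\bibitem{FV} P. Friz and N. Victoir, \emph{A variation embedding theorem and applications}, J. Funct. Anal. 239 (2006).
\bibitem{HL} G. Hong and W. Liu, \emph{Quantitative ergodic theorems for actions of groups of polynomial growth}, arXiv:2104.02635.
\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt and M. Wierdl, \emph{Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems 18 (1998).
\bibitem{JRW} R. L. Jones, J. M. Rosenblatt and M. Wierdl, \emph{Oscillation in ergodic theory: higher dimensional results}, Israel J. Math. 135 (2003).
\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{K} B. Krause, \emph{On higher-dimensional oscillation in ergodic theory}, arXiv:1309.2336.
\bibitem{KZ} B. Krause and P. Zorin-Kranich, \emph{Weighted and vector-valued variational estimates for ergodic averages}, arXiv:1409.7120.
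\bibitem{La} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. 217 (2017).
\bibitem{Le} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976).
\bibitem{Ler} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. 22 (2016).
\bibitem{Pin} I. Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. 22 (1994).
\bibitem{Pis} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975).
\bibitem{PX} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields 77 (1988).
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{T} A. A. Tempelman, \emph{Ergodic theorems for general dynamical systems}, Dokl. Akad. Nauk SSSR 176 (1967).
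\bibitem{Zo} F. Z\'o, \emph{A note on approximation of the identity}, Studia Math. 55 (1976).
\bibitem{Z} P. Zorin-Kranich, \emph{Variational truncations of singular integrals on spaces of homogeneous type}, arXiv:2009.04541.
\end{thebibliography}

\end{document}
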